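# One LTL game suffices: a short proof of the Gardy–Bouyer–Markey theorem on Strategy Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardy, Bouyer and Markey proved that, under the timeline semantics of Strategy Logic, exactly one of $\varphi$ and $\neg\varphi$ holds for each formula $\varphi$ of the fragment $\mathrm{SL[EG]}^\flat$. They also proved that model checking this fragment is 2EXPTIME-complete. We give a short proof of both statements. We attach to $\varphi$ a single perfect-information LTL game, and show by one induction that its winner can win without looking from one branch of the history tree to another. An independent supplement shows that model checking remains 2EXPTIME-complete for arbitrary Boolean combinations of goals.

## 1. Introduction

**Previous results.** Mogavero, Murano, Perelli and Vardi [2] proved that model checking one-goal Strategy Logic is 2EXPTIME-complete. Gardy, Bouyer and Markey [1] introduced the timeline semantics and proved Theorem 1 below, which covers all *semi-stable* Boolean combinations of goals. Bellier, Benerecetti, Mogavero and Pinchinat [3] later gave a game-theoretic semantics for two special cases, conjunctions and disjunctions of goals. To our knowledge, the only previous proof of the full theorem is that of [1].

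That proof (Appendix C of the arXiv version) has the following steps.

1. It transforms the Boolean combination into an upward-closed one.
2. It defines a quasi-order for each set of goals, and shows that these orders are compatible with disjoint unions.
3. It builds $4^n$ parity automata for $n$ goals, together with two families of auxiliary operators.
4. It computes optimal vectors of goals by solving doubly exponentially many parity games.
5. It assembles the resulting maps and verifies them by a second induction.
6. It shows separately that $\varphi$ and $\neg\varphi$ cannot both hold.

**What is new.** We replace these steps by one statement, Lemma 3. For a semi-stable objective, a player who wins while seeing all branches also wins while seeing only the current branch. Consequently, $\varphi$ holds exactly when the existential player wins one ordinary LTL game, and $\neg\varphi$ holds exactly when the universal player wins the same game. This gives both the negation property and the algorithm. The proof needs no normal form, no optimal values and no automaton construction of its own. Its only external ingredient is the classical theorem on LTL games.

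**Borrowed ideas.** Playing out the quantifier prefix in every round comes from [1, 2]. The observation that semi-stable sets have nested rows, and the use of induction on the number of goals, come from [1]. Running several copies of a game in lockstep is standard; see for example [4]. No result of [1] is assumed.

Section 2 gives the definitions, and Section 3 is the whole proof. Section 4 is the supplement.

## 2. Definitions and statement

**Structures and formulas.** A concurrent game structure $\mathcal G$ has finite nonempty sets $\mathrm{Agt}$, $\mathrm{Act}$ and $\mathrm{St}$ of agents, actions and states. It has a transition function $\Delta\colon \mathrm{St}\times\mathrm{Act}^{\mathrm{Agt}}\to\mathrm{St}$, and its states are labelled with sets of atomic propositions. Fix a state $q_0$. A *history* is a finite path of states starting at $q_0$. The histories form a tree.

A formula of $\mathrm{SL[BG]}^\flat$ has the form
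$$\varphi=Q_1x_1\cdots Q_lx_l.\;F(\beta_1,\dots,\beta_n),$$
where $l,n\ge1$, the variables are distinct, $Q_i\in\{\exists,\forall\}$, and $F\subseteq\{0,1\}^n$. Each *goal* $\beta_j$ consists of an LTL formula $\psi_j$ and an assignment $\sigma_j\colon\mathrm{Agt}\to\{1,\dots,l\}$, which tells agent $A$ to follow the strategy $x_{\sigma_j(A)}$. The formula $\neg\varphi$ is obtained by dualising the quantifiers and replacing $F$ by its complement $\overline F$.

The input to model checking consists of $\mathcal G$, $q_0$ and $\varphi$. The set $F$ may be given by a Boolean formula or by a list of its elements.

**Timeline semantics.** A *cell* is a pair $(\rho,i)$, where $\rho$ is a history and $1\le i\le l$. A *valuation* $\chi$ puts an action in every cell: $\chi(\rho,i)$ is what the strategy $x_i$ plays after $\rho$.

The *outcome* of goal $j$ is the infinite path from $q_0$ in which each prefix $\rho$, with last state $q$, is followed by the state
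$$\Delta\bigl(q,\;(\chi(\rho,\sigma_j(A)))_{A\in\mathrm{Agt}}\bigr).\tag{1}$$
The *result* of $\chi$ is the vector in $\{0,1\}^n$ whose $j$-th bit says whether this outcome satisfies $\psi_j$.

Eve owns the existential variables and their cells. Adam owns the others. A cell $(\rho',k)$ is *visible from* $(\rho,i)$ if $\rho'$ is a proper prefix of $\rho$, or if $\rho'=\rho$ and $k<i$.

A *timeline map* $\theta$ extends each filling $w$ of Adam's cells to a valuation $\theta(w)$. The action in each of Eve's cells must depend only on the values of $w$ in the cells visible from it. This is condition (T) of [1]. We write $\mathcal G,q_0\models^T\varphi$ if there is a timeline map $\theta$ such that, for every $w$, the result of $\theta(w)$ lies in $F$.

**Semi-stable sets.** Let $S$ be finite and $X\subseteq\{0,1\}^S$. A partition $S=U\sqcup V$ lets us write vectors as pairs $(a,b)\in\{0,1\}^U\times\{0,1\}^V$. The *rows* and *columns* of $X$ are then
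$$X_a=\{b:(a,b)\in X\},\qquad X^b=\{a:(a,b)\in X\}.$$
The set $X$ is *semi-stable* if, for every partition,
$$(a,b),(a',b')\in X\quad\Longrightarrow\quad (a,b')\in X\ \text{ or }\ (a',b)\in X.$$
The fragment $\mathrm{SL[EG]}^\flat$ consists of the formulas in which $F$ is semi-stable.

A violation of this implication is exactly a choice of $b\in X_a\setminus X_{a'}$ and $b'\in X_{a'}\setminus X_a$. So $X$ is semi-stable if and only if, for every partition, **its rows form a chain under inclusion**. Three consequences are immediate for semi-stable $X$.

- Its columns form a chain, since $U$ and $V$ can be exchanged.
- Its complement is semi-stable, since complementation reverses inclusions.
- Its rows and columns are semi-stable, since a row of a row is a row.

**Theorem 1** (Gardy, Bouyer and Markey [1])**.** *For every $\mathcal G$, every state $q_0$ and every $\varphi\in\mathrm{SL[EG]}^\flat$,*
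$$\mathcal G,q_0\models^T\varphi\iff\mathcal G,q_0\not\models^T\neg\varphi .$$
*Moreover, model checking $\mathrm{SL[EG]}^\flat$ under the timeline semantics is 2EXPTIME-complete.*

We use the following classical result [5, 6, 7]; see also [8].

**Fact (LTL games).** *Consider a two-player turn-based game of perfect information on a finite labelled graph with $N\ge2$ vertices and no dead ends. Eve wins a play if its sequence of labels satisfies a given LTL formula $\Psi$, and Adam wins otherwise. Then one player has a winning strategy, and the winner can be computed in time $N^{2^{O(|\Psi|)}}$. Deciding the winner is 2EXPTIME-hard.*

## 3. The proof

### 3.1 The token game

We put one token for each goal on the tree of histories. A *position* is a family $p=(\rho_j)_{j\in S}$ of histories of equal length, where $\emptyset\ne S\subseteq\{1,\dots,n\}$. Token $j$ *occupies* $\rho_j$. In the initial position $p_0$, all $n$ tokens occupy $q_0$.

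A round has $l$ steps. In step $i$, the owner of $x_i$ fills the cell $(\rho,i)$ for every occupied history $\rho$. After step $l$, each token $j$ moves to the child of its history given by (1). **Both players see everything.**

In an infinite play from $p$, each token $j\in S$ traces an infinite path from $q_0$ through $\rho_j$. The *result* of the play is the vector in $\{0,1\}^S$ whose $j$-th bit says whether this path satisfies $\psi_j$. A player *forces* $X\subseteq\{0,1\}^S$ from $p$ if that player has a strategy ensuring that the result lies in $X$. A set that can be forced is nonempty.

A strategy is *local* if the action it puts in a cell depends only on that cell and on the actions played, since $p$, in the cells visible from it. A player forces $X$ *locally* if a local strategy does so. The timeline semantics can now be restated:
$$\begin{aligned}
\mathcal G,q_0\models^T\varphi&\iff\text{Eve forces }F\text{ locally from }p_0,\\
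\mathcal G,q_0\models^T\neg\varphi&\iff\text{Adam forces }\overline F\text{ locally from }p_0.
\end{aligned}\tag{2}$$

To check this, note that when a cell is filled in a play from $p_0$, all cells visible from it have already been filled. So a timeline map is a local strategy for Eve. Conversely, take a local strategy and extend it arbitrarily to situations that never arise. It becomes a timeline map once Eve's own visible actions are recomputed recursively from $w$.

Under either translation, the plays following the strategy and the valuations $\theta(w)$ have the same results. Each $w$ gives a play in which Adam follows $w$, and this play agrees with $\theta(w)$ on all filled cells. Every play following the strategy arises in this way, because no cell is filled twice. This proves the first line of (2), and the second is symmetric.

**Lemma 2.** *For every position $p$ and every $X\subseteq\{0,1\}^S$, exactly one of the following holds: Eve forces $X$ from $p$, or Adam forces $\overline X$ from $p$. For $p=p_0$ and $X=F$, one can decide which in doubly exponential time.*

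*Proof.* Both cannot hold, since the two strategies could be played against each other. For the rest, we present the token game as an LTL game. A vertex records:

- the last state of each token's history;
- which tokens occupy the same history;
- the actions chosen so far in the current round.

These data suffice to continue the play. Indeed, two tokens share a history after a round exactly when they shared one before it and moved to the same state. There are at most $|\mathrm{St}|^n\,n^n\,l\,|\mathrm{Act}|^{nl}$ vertices, which is singly exponential in the input size.

Label a vertex by the pairs $(j,P)$ such that the proposition $P$ holds at the current state of token $j$. Each round repeats its label $l$ times. Let $\psi'_j$ be $\psi_j$ with each $P$ replaced by $(j,P)$ and each "next" operator replaced by $l$ of them. Eve's winning condition is the Boolean combination $X((\psi'_j)_{j\in S})$. To start from a general position $p$, prepend a path of forced moves that spells out the earlier states of its histories, at $l$ steps per state.

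By the Fact, one player wins this graph game, and that player wins the token game by following the same strategy. For $p_0$ and $F$, the graph has exponential size and the formula has polynomial size. The Fact therefore gives the time bound. ∎

### 3.2 Winning strategies can be made local

In general, seeing other branches helps. With two separated tokens and $X=\{00,11\}$, Eve may win only by copying on one branch what Adam does on the other. Semi-stability rules this out.

**Lemma 3.** *If a player forces a semi-stable set $X$ from a position $p$, then that player forces $X$ locally from $p$.*

*Proof.* By symmetry, assume that the player is Eve. We use induction on the number $|S|$ of tokens, treating Case 1 before Case 2 for each number.

**Case 1: the tokens do not all occupy the same history.** Let $U$ be the set of tokens on one occupied history, and let $V=S\setminus U$. The two groups move in disjoint subtrees. So the game from $p$ consists of the games from $p|_U$ and $p|_V$ played side by side, and a player may follow a separate strategy in each. Put
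$$W=\{a\in\{0,1\}^U:\ \text{Eve forces the row }X_a\text{ from }p|_V\}.$$

We claim that Eve forces $W$ from $p|_U$. Otherwise, by Lemma 2, Adam forces $\overline W$ from $p|_U$, and in particular $\overline W\neq\emptyset$. The rows form a chain, so there is a largest row $L$ among the $X_a$ with $a\notin W$. Eve does not force $L$ from $p|_V$, so Adam forces $\overline L$ there. By following both strategies, Adam ensures a result $(a,b)$ with $a\notin W$ and $b\notin L\supseteq X_a$. Thus he forces $\overline X$ from $p$, a contradiction.

In particular $W\neq\emptyset$. Let $R$ be the smallest row among the $X_a$ with $a\in W$. Eve forces $R$ from $p|_V$, so $R\ne\emptyset$ and she also forces every superset of $R$. Hence
$$W=\{a:R\subseteq X_a\}=\bigcap_{b\in R}X^b .$$
This shows that $W\times R\subseteq X$. It also shows that $W$ is a column, because the columns form a finite chain.

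The column $W$ and the row $R$ are semi-stable. By induction, Eve forces $W$ locally from $p|_U$ and $R$ locally from $p|_V$. Together these two strategies form a local strategy that forces $W\times R\subseteq X$.

**Case 2: all tokens occupy the same history.** Let $\tau$ be a strategy that forces $X$. Eve follows $\tau$ as long as the tokens stay together. These choices are local, because every cell filled so far is visible from the cell being filled. If the tokens never separate, the result lies in $X$. This covers the base case $|S|=1$.

Suppose that the tokens first separate on reaching a position $p'$. The continuation of $\tau$ forces $X$ from $p'$. By Case 1, some local strategy $\tau_{p'}$ also does so. Fix one for each such $p'$, and let Eve switch to it.

The combined strategy forces $X$. It is local, because the cells filled before the separation determine $p'$ and are visible from every cell filled afterwards. ∎

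### 3.3 Proof of Theorem 1

Both $F$ and $\overline F$ are semi-stable. By Lemma 3, we may therefore delete the word "locally" from both lines of (2). Lemma 2 now says that exactly one of $\varphi$ and $\neg\varphi$ holds, and that we can decide which in doubly exponential time.

For hardness, take an LTL game with winning condition $\Psi$. View it as a concurrent game structure with one agent for each player, whose states and actions are the vertices. From a vertex $v$, the structure moves to the vertex named by the owner of $v$ if that vertex is a successor of $v$, and to a fixed successor otherwise. Let
$$\varphi=\exists x_1\,\forall x_2.\ \mathsf{assign}(\text{Eve}\mapsto x_1,\ \text{Adam}\mapsto x_2).\,\Psi .$$
Here $n=1$ and $F=\{1\}$, which is semi-stable.

A strategy in the given game depends only on the history, so it is local. If Eve wins the given game, then $\varphi$ holds by (2). If Adam wins, then $\neg\varphi$ holds, so $\varphi$ fails. This is a polynomial-time reduction from a 2EXPTIME-hard problem. ∎

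## 4. Supplement: arbitrary Boolean combinations

This section is not used above. At the end of Section 5 of the arXiv version of [1], the authors leave open whether model checking $\mathrm{SL[BG]}^\flat$ under the timeline semantics is decidable. We know of no earlier answer. The rectangle $W\times R$ in Lemma 3 suggests one: when $F$ is arbitrary, let Eve choose such a rectangle as a move.

**Theorem 4.** *Model checking $\mathrm{SL[BG]}^\flat$ under the timeline semantics is 2EXPTIME-complete.*

*Proof.* Hardness follows from Theorem 1. For the upper bound, we define a perfect-information *branch game*. Its positions are triples $(q,S,X)$, where $q$ is a state, $S$ is a nonempty set of tokens, and $X\subseteq\{0,1\}^S$. Play starts at $(q_0,\{1,\dots,n\},F)$. A round from $(q,S,X)$ goes as follows.

1. The owners of $x_1,\dots,x_l$ choose one action for each variable, in order. As in (1), these actions send the tokens of $S$ to distinct states $q_1,\dots,q_k$, where $k\geq1$. Let $S_t$ be the set of tokens sent to $q_t$.
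2. Eve chooses sets $X_t\subseteq\{0,1\}^{S_t}$, possibly empty, with $X_1\times\dots\times X_k\subseteq X$.
3. Adam chooses $t$, and play continues from $(q_t,S_t,X_t)$.

The set $S$ can only shrink, and once it is constant, $X$ can only shrink. So $(S,X)$ is eventually constant. Eve wins if, for this final pair, the truth values of $(\psi_j)_{j\in S}$ on the whole sequence of states form a vector in $X$. We show that she wins the branch game if and only if she forces $F$ locally from $p_0$.

Suppose that she has a winning strategy in the branch game. In the token game, she follows it separately along every occupied branch, reading Adam's choices of $t$ from the history. This strategy is local. Fix a resulting play, with result $f$. Each occupied history carries a pair $(S,X)$, where $S$ is the set of tokens on it. There are at most $n$ infinite occupied branches, and each gives a play of the branch game that Eve wins. Hence $f|_S\in X$ at every sufficiently long occupied history. The inclusions in step 2 carry this property back to the root, so $f\in F$.

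Conversely, suppose that a local strategy $\tau$ forces $F$. In the branch game, Eve chooses her actions by $\tau$. For $X_t$ she takes the set of all results for the tokens $S_t$ that $\tau$ allows from their new history, given the actions already played along it. Since $\tau$ is local, any continuations it allows in the $k$ subtrees can be combined into one continuation that it allows. Hence $X_1\times\dots\times X_k\subseteq X$. In the first round this uses that $\tau$ forces $F$, and in later rounds it uses the choice of $X$. Once $(S,X)$ is constant, the rest of the play is itself a continuation allowed by $\tau$. Its result lies in $X$, so Eve wins.

By (2), it remains to solve the branch game, whose graph has doubly exponential size. We use three standard effective results.

- An LTL formula $\Psi$ has an equivalent nondeterministic Büchi automaton with $2^{O(|\Psi|)}$ states [9].
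- A Büchi automaton with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [10].
- A parity game with $N$ vertices and $d$ priorities can be solved in time $N^{O(d)}$ [11].

For $f\in\{0,1\}^n$, let the proposition $\mathit{ok}_f$ hold at $(q,S,X)$ when $f|_S\in X$. Read on the sequence of positions, one per round, the winning condition is
$$\bigvee_{f\in\{0,1\}^n}\Bigl(\Diamond\Box\,\mathit{ok}_f\ \wedge\bigwedge_{f_j=1}\psi_j\ \wedge\bigwedge_{f_j=0}\neg\psi_j\Bigr).$$
Each of the $2^n$ disjuncts has polynomial size, so the union of their Büchi automata has exponentially many states. Determinise this union and take its product with the branch game. The result is a parity game with doubly exponentially many vertices and exponentially many priorities, which can be built and solved in doubly exponential time. ∎
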